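\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The ultimate fidelity of single-photon opto-mechanical state transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how faithfully a single photon can be written into a mechanical
resonator when the coherent pump and the photon may have any waveform, keeping
both cavity decay and the counter-rotating interaction. The error is set by the
pump dose $E=\int|g(t)|^2dt$. In the resolved-sideband limit we find its minimum
exactly. No pump improves on the quantum back-action limit up to the threshold
$E_c=2\omega_m^2/\kappa$, and above it the optimal error is smaller by the factor
$2\sqrt{E_c/E}-E_c/E$. For every sideband resolution we show that the optimal error
vanishes as $E^{-1/2}$. The pump sequences that achieve this need no squeezed
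light, measurement or auxiliary mode.
\end{abstract}

\maketitle

\section{Introduction}
A linear interface between light and motion gives mechanical resonators access to
the nonclassical states of quantum optics~\cite{RMP}. Akram, Kiesel, Aspelmeyer and
Milburn showed that a strong pump allows a single added photon to be exchanged with
a phonon even when the intrinsic coupling is weak, and identified oscillations in
the cavity emission as the signature of this exchange~\cite{Akram}. Related transfer
schemes have been analysed~\cite{Khalili,Filip}, and travelling fields have now been
converted to motion at or near the single-quantum level in the
microwave~\cite{Reed} and optical~\cite{Korsch} domains.

Even without thermal noise the exchange is imperfect, since the pump also creates
photon-phonon pairs. For a constant pump in the resolved-sideband regime these add
$n_0=(\kappa/4\omega_m)^2$ phonons, where $\kappa$ is the cavity linewidth and
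$\omega_m$ the mechanical frequency. This quantum back-action
limit~\cite{Marquardt,WilsonRae} has been reached in cooling
experiments~\cite{Peterson}. It can be evaded with further resources, such as
squeezed light~\cite{Asjad,Clark}, a parametrically driven cavity~\cite{Lau}, an
external loop that re-injects the light~\cite{Bennett}, or a second mechanical
mode~\cite{Jansen}. Closest to our work are the pulse sequences of Wang
\emph{et al.}~\cite{Wang} and Machnes \emph{et al.}~\cite{Machnes}, which use the
pump alone. Their numerical optimizations improve on sideband cooling, and those of
Ref.~\cite{Machnes} reach nearly pure, squeezed states in a bad cavity. Pair creation
is also known to limit periodically driven linear refrigerators in
general~\cite{Freitas}. To our knowledge, however, the best performance over all
pumps has not been determined. In this paper we derive bounds that hold for every
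pump, and construct pumps that reach them.

We use the linearized model of Ref.~\cite{Akram} with a time-dependent pump. In a
frame rotating at the cavity frequency,
\begin{equation}
H=\hbar\omega_m b^\dagger b+\hbar\,[g(t)a^\dagger+\bar g(t)a](b+b^\dagger),
\label{H}
\end{equation}
where $a$ and $b$ describe the cavity and the mechanics relative to their classical
trajectories, and a bar denotes complex conjugation. The coupling $g(t)$ is any
square-integrable complex function on an interval $[0,T]$ of any length. The single
port of the cavity receives one photon with waveform $f(t)$, as produced by a source
cavity with a tunable output coupling~\cite{Gough}. A time-dependent cavity frequency
can be absorbed in the phases of $g$ and $f$. The scheme of Ref.~\cite{Akram} is the
case of a single pump tone and an exponential $f$. The resonator starts with a fixed
thermal occupation $n_i$. Its bath is treated in the high-temperature limit, as white
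noise of heating rate $\Gamma$ with negligible damping.

Let $F$ be the probability that the resonator holds exactly one phonon at time $T$.
We denote by $\epsilon(E)$ the infimum of $1-F$ over all photon waveforms and all
pumps with
\begin{equation}
\int_0^T|g(t)|^2dt\le E .
\end{equation}
This dose is proportional to the time integral of the intracavity pump photon
number. We state the results for $\Gamma=0$; the lower bounds hold for every
$\Gamma\ge0$.

Our first result is the exact optimum in the resolved-sideband limit. Let
$E_c=2\omega_m^2/\kappa$. As $\kappa/\omega_m\to0$ with $x=E/E_c>0$ fixed,
\begin{equation}
\epsilon(E)=2n_0\,\Phi(x)\,[1+o(1)],\qquad
\Phi(x)=\begin{cases}1,&x\le1,\\[2pt] 2/\sqrt{x}-1/x,&x\ge1.\end{cases}
\label{sharp}
\end{equation}
Our second result holds at any sideband resolution. With
$\nu=\kappa^2/[\omega_m(\omega_m+\kappa)]$ and universal constants $c,C>0$,
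\begin{align}
\epsilon(E)&\ge c\,\min\{1,\ \nu,\ \sqrt{\nu\kappa/E}\}&&\text{for all }E,
\label{lower}\\
\epsilon(E)&\le C\kappa/\sqrt{\omega_mE}&&\text{for }E\ge C\max\{\omega_m,\kappa^2/\omega_m\}.
\label{upper}
\end{align}
The optimal error therefore falls as $E^{-1/2}$ for every $\kappa/\omega_m$. For all
$\kappa\ge\omega_m$ it equals $\min\{1,\kappa/\sqrt{\omega_mE}\}$ up to universal
factors.

The mechanism behind Eq.~(\ref{sharp}) has two steps. A multi-tone pump writes the
photon into a \emph{squeezed} mechanical mode with squeezing parameter $r$, which
lowers the added noise to $n_0/\cosh2r$. The optical spring then undoes the
squeezing, adding the noise $\kappa\sinh^2r/4E$. The best compromise is
\begin{equation}
\min_{r\ge0}\left[\frac{n_0}{\cosh 2r}+\frac{\kappa\sinh^2r}{4E}\right]=n_0\Phi(x),
\qquad \cosh2r=\max\{1,\sqrt x\}.
\label{compromise}
\end{equation}
Most of our work goes into showing that no other strategy does better.

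\section{Equations of motion for a shaped pump}
We use units with $\omega_m=1$. The Langevin equations are
\begin{equation}
\dot a=-\tfrac{\kappa}{2}a-ig(b+b^\dagger)+\sqrt\kappa\,a_{\rm in},\qquad
\dot b=-ib-i(ga^\dagger+\bar ga)+\sqrt\Gamma\,\xi_{\rm th},
\end{equation}
with $\xi_{\rm th}$ a classical complex white noise. Put $b=(\hat x+i\hat p)/\sqrt2$.
We express $b(T)$ as $ua+va^\dagger+z\hat x+w\hat p$, with the operators taken at the
earlier time $T-s$, plus the inputs that arrive after that time. With a prime for
$d/ds$ and $h(s)=-\sqrt2\,g(T-s)$, the coefficients obey
\begin{equation}
u'=-\tfrac\kappa2u+\bar hw,\quad v'=-\tfrac\kappa2v+hw,\quad
w'=z,\quad z'=-w+i(hu-\bar hv),
\label{adj}
\end{equation}
with $u=v=0$, $z=1/\sqrt2$, $w=i/\sqrt2$ at $s=0$, and $h=0$ for $s>T$. Writing
$\|\cdot\|$ for the $L^2$ norm, we have $\|h\|^2\le2E$. These equations preserve the
commutator,
\begin{equation}
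J+|u|^2-|v|^2+\kappa\int_0^s(|u|^2-|v|^2)=1,\qquad J=2\im(\bar zw).
\label{comm}
\end{equation}
A thermal state is a vacuum with a classical random displacement, so
\begin{equation}
b(T)=\sqrt\kappa\int_0^\infty\!\big[u\,a_{\rm in}(T-s)+v\,a_{\rm in}^\dagger(T-s)\big]ds
+c_-b_{\rm vac}+c_+b_{\rm vac}^\dagger+b_{\rm cl}.
\end{equation}
Here $c_\pm=(z\pm iw)/\sqrt2$ at $s=T$, and $b_{\rm cl}$ is a classical Gaussian
variable of variance
$N_{\rm cl}=n_i(|c_-|^2+|c_+|^2)+\Gamma\int_0^T(|w|^2+|z|^2)$.

We first relate $F$ to these coefficients. Without the photon the final state is
Gaussian, with added noise $N=\langle b^\dagger b\rangle$ and
$m=\langle b^2\rangle$. The annihilation and creation operators of the photon enter
$b(T)$ with amplitudes $\alpha=\sqrt\kappa\int uf(T-s)ds$ and
$\beta=\sqrt\kappa\int v\bar f(T-s)ds$. We define the loss $\ell=1+N-|\alpha|^2$. By
Eq.~(\ref{comm}),
\begin{equation}
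N=\kappa\|v\|^2+|c_+|^2+N_{\rm cl},\qquad
\ell=(\kappa\|u\|^2-|\alpha|^2)+|c_-|^2+N_{\rm cl}.
\label{Nl}
\end{equation}
The bracket is nonnegative. It vanishes for the matched photon
$f(T-s)\propto\bar u(s)$, as in optimal light storage~\cite{Gorshkov}. With the photon
present, the mechanical characteristic function is
\begin{equation}
\chi(\eta)=e^{-(N+1/2)|\eta|^2+\re(\bar m\eta^2)}\,
\big(1-|\eta\bar\alpha-\bar\eta\beta|^2\big).
\end{equation}
Its overlap with that of one phonon, $\chi_1=e^{-|\eta|^2/2}(1-|\eta|^2)$, is a
Gaussian integral. With $D=(N+1)^2-|m|^2$, $p_1=(N+1)/D$ and $p_2=m/D$,
\begin{equation}
F=\frac{1-p_1+(|\alpha|^2+|\beta|^2)(2p_1^2+|p_2|^2-p_1)
-2(3p_1-1)\re(\bar\alpha\bar\beta p_2)}{\sqrt D}.
\end{equation}
Let $\Sigma=N+\ell$ and $m_v=\kappa\int uv$. Equation~(\ref{Nl}) and the
Cauchy--Schwarz inequality give $m=m_v+O(\Sigma)$ and $m_v=\alpha\beta+O(\Sigma)$.
Expanding $F$ for small $\Sigma$, we obtain
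\begin{equation}
1-F=\ell+2N-\tfrac12|m|^2+O(\Sigma^{3/2}).
\label{fid}
\end{equation}
Conversely, $F\to1$ forces $\Sigma\to0$. Indeed, $\chi$ then tends uniformly to
$\chi_1$. This keeps $N$ bounded, for otherwise $\chi\to0$ at points with
$|\eta|=1/2$ and $\re(\bar m\eta^2)\le0$. Any limit of the parameters must then have
$N=0$ and $|\alpha|=1$. As $|m|^2\le N(N+1)$, it follows that
\begin{equation}
1-F\ge c\min\{1,\Sigma\}.
\label{fid2}
\end{equation}

The key step is to remove the pump from Eq.~(\ref{adj}) and to regard the noise
amplitude $v$ as the control. This is in the spirit of inverse
engineering~\cite{Chen}. Wherever $w\ne0$ we define
\begin{equation}
U=u-\frac{w}{\bar w}\bar v,\qquad P=\frac{iUv}{w^2},\qquad
q=\frac zw-P\equiv\xi-iI,\qquad j=2I|w|^2 .
\end{equation}
Initially $U=0$, $q=-i$ and $j=1$. We have $j=J+2\re(Uv\bar w/w)$,
$|u|^2-|v|^2=|U|^2+j-J$ and $(w/\bar w)'=-iJ/\bar w^2$. Substitution in
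Eqs.~(\ref{adj}) and (\ref{comm}) gives, without approximation,
\begin{align}
U'&=-\tfrac\kappa2U+iJ\bar v/\bar w^2,\qquad w'=(q+P)w,\label{U}\\
q'&=-1-q^2-\lambda+\zeta,\label{q}\\
1-j&=|U|^2+\kappa\int_0^s(|u|^2-|v|^2),\label{j}
\end{align}
where
\begin{equation}
\lambda=\frac{2\im(v'\bar v)}{|w|^2}=\frac{2\im(hw\bar v)}{|w|^2},\qquad
\zeta=P^2+\kappa P+\frac{J|v|^2}{|w|^4}.
\end{equation}
Conversely, any solution with $v(0)=0$ and $w\neq0$ solves Eq.~(\ref{adj}) for the
pump $h=(v'+\kappa v/2)/w$. Here $j$ measures the part of the excitation that is
mechanical, $q$ describes its squeezing, and $\lambda$ is the optical spring.

The amount of squeezing is given by
\begin{equation}
R=\sinh r=\frac{|q+i|}{2\sqrt I},\qquad X=\cosh2r=1+2R^2=\frac{1+\xi^2+I^2}{2I},
\end{equation}
so that $I,1/I\le2X$ and $|\xi|\le2R\sqrt I$. The free motion $q'=-1-q^2$, that is
$\xi'=I^2-1-\xi^2$ and $I'=-2\xi I$, conserves $R$. Since
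$|\partial_\xi R|\le1/(2\sqrt I)$ and $|\nabla R|=\sqrt{1+R^2}/(2I)$,
\begin{equation}
R'\le\sqrt{2/j}\,|h||v|+(1+R)|\zeta|/(2I).
\label{R}
\end{equation}
The free motion also obeys $I^2=XI+\xi'/2$ and $I=1+[\arg(1+iq)]'$. Hence, whenever
$R$ is bounded,
\begin{equation}
I^2/X=1+G'+O(|\lambda|+|\zeta|),\qquad G=\arg(1+iq)+\xi/(2X),
\label{avg}
\end{equation}
and $G$ is bounded.

\section{Lower bounds for an arbitrary pump}
Put $n=\|v\|^2$ and $M=1+nE$. Fix $0<\delta<1$, and let $s_\delta$ be the first time
at which $j=\delta$. We write $A\lesssim B$ for an inequality up to a factor that
depends only on $\delta$. We first show that if $nM$ and $\kappa n$ are below a small
constant $c_\delta$, then $w\ne0$ on $[0,s_\delta]$ and on that interval
\begin{equation}
1+R\lesssim\sqrt M,\quad \frac{|v|^2}{|w|}\lesssim\sqrt M,\quad
\int\frac{|\zeta|}{I}\lesssim nM+\sqrt{\kappa n},\quad
\int\frac{|\lambda|}{\sqrt I}\lesssim\sqrt M .
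\label{ap}
\end{equation}

By Eq.~(\ref{j}), $j$, $|U|^2$ and $\kappa\int|u|^2$ are at most $2$. In particular
$|w|$ is comparable to $I^{-1/2}$, and $\kappa\int|U||v|\lesssim\sqrt{\kappa n}$.
Suppose that $1+R$ and $|v|^2/|w|$ are at most $K\sqrt M$ up to some time. Then $I$,
$1/I$ and $I|v|$ are all $\lesssim K^2M$. Using $|P|\lesssim I|U||v|$ and
$|J|\lesssim1+|v|$, we find
\begin{align}
|\zeta|/I&\lesssim K^2M|v|^2+\kappa|U||v|,\\
(|v|^2/|w|)'&\le2|h||v|+|v|^2(|\xi|+|P|)/|w|\lesssim|h||v|+K^3M^{3/2}|v|^2 .
\end{align}
We integrate these and Eq.~(\ref{R}), using $\int|h||v|\le\sqrt{2M}$. Both $1+R$ and
$|v|^2/|w|$ are then at most $C_\delta\sqrt M\,[1+K^3(nM+\sqrt{\kappa n})]$. For
$K=4C_\delta$ and small $c_\delta$ this is half the assumed bound. By continuity the
assumed bound is never reached, and $|w|^2=j/2I$ stays away from zero. Together with
$|\lambda|/\sqrt I\lesssim|h||v|$, this proves Eq.~(\ref{ap}). If $\ell<\delta$ then
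$s_\delta$ is finite, since otherwise $j\to|c_-|^2-|c_+|^2\le\ell$ as $s\to\infty$.

We can now prove Eq.~(\ref{lower}). Take $\delta=1/2$. By Eq.~(\ref{fid2}) we may
assume $\ell<1/2$. Suppose that $nM$ and $\kappa n$ are below $c_\delta$.
Equation~(\ref{q}) gives
\begin{equation}
(\xi/\sqrt I)'=I^{3/2}-I^{-1/2}-\lambda/\sqrt I+O(\sqrt M|\zeta|/I).
\end{equation}
On any interval of length at most one, Eq.~(\ref{ap}) therefore implies
$\int I^{3/2}\lesssim\sqrt M$, and hence $\int I^2\lesssim M$. The source term in
Eq.~(\ref{U}) is $\lesssim I|v|+M|v|^2$. For its first part we use
\begin{equation}
\left(\int_0^se^{-\kappa(s-s')/2}I|v|\,ds'\right)^2\lesssim
M(1+\kappa^{-1})\int_0^se^{-\kappa(s-s')/2}|v|^2ds' .
\label{CS}
\end{equation}
Its second part contributes $\lesssim nM$ to both $|U|$ and $\kappa\int|U|$.
Equation~(\ref{j}) at $s=s_{1/2}$ thus gives
\begin{equation}
\tfrac12\le|U|^2+\kappa\int|u|^2\lesssim(1+\kappa^{-1})nM+(nM)^2+\kappa n .
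\end{equation}
In every case, then, either $\kappa n$ or $(1+\kappa^{-1})nM$ exceeds a universal
constant. Since $N\ge\kappa n$, either $N\ge c$ or
\begin{equation}
N(1+NE/\kappa)\ge c\,\kappa^2/(1+\kappa).
\end{equation}
With Eq.~(\ref{fid2}) this is Eq.~(\ref{lower}).

We turn to the sharp bound, with $\kappa\to0$ and $E=2x/\kappa$. The constants in the
$O$ terms below may depend on $x$ and $\delta$, but not on the pump or its duration.
We may assume $1-F\le2n_0$. Then $\Sigma=O(\kappa^2)$, $n=O(\kappa)$, $M=O(1)$,
$m_v=O(\kappa)$ and $\kappa\|u\|^2=1+O(\kappa^2)$. Equation~(\ref{fid}) gives
\begin{equation}
1-F\ge2\big(\kappa\|v\|^2-|m_v|^2\big)-O(\kappa^3)
=2\kappa\|v-m_v\bar u\|^2-O(\kappa^3).
\label{perp}
\end{equation}
From now on all norms refer to $[0,s_\delta]$. By Eq.~(\ref{ap}), the quantities $q$,
$1/I$, $w$, $1/w$, $U$, $v$, $w'$ and $j'$ are bounded there, and
\begin{equation}
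\|U\|=O(\kappa^{-1/2}),\quad \|v\|,\|U'\|=O(\kappa^{1/2}),\quad
\int|\lambda|=O(1),\quad\int|\zeta|=O(\kappa).
\label{sizes}
\end{equation}

We split the noise into a slow part, which transfers the photon, and a fast part,
which squeezes. With $\Lambda=\kappa^{-1/2}$ we define
\begin{equation}
v-m_v\bar U=v_1+v_2,\qquad v_1'=\Lambda v_2,\qquad v_1(0)=0 .
\end{equation}
Then $|v_1+v_2|^2=|v_1|^2+|v_2|^2+(|v_1|^2)'/\Lambda$. It follows that $\|v_1\|$ and
$\|v_2\|$ are $O(\kappa^{1/2})$ and that $|v_1|=O(\kappa^{1/4})$. Since
$|u-U|=|v|$, Eq.~(\ref{perp}) yields
\begin{equation}
1-F\ge2\kappa\big(\|v_1\|^2+\|v_2\|^2\big)-O(\kappa^3).
\label{split}
\end{equation}

To see that only $v_2$ squeezes, put $v_s=v-v_2$. It satisfies
$|v_s|=O(\kappa^{1/4})$, $\|v_s\|=O(\kappa^{1/2})$ and $\|v_s'\|=O(1)$. Let
$q_c=q+2\im(v\bar v_s)/|w|^2$. This has the same imaginary part as $q$ and differs
from it by $O(\kappa^{1/4})$. The terms containing $v'\bar v_s$ cancel in $q_c'$,
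leaving
\begin{equation}
q_c'=-1-q_c^2-\frac{2\im(hw\bar v_2)}{|w|^2}
+O\big(|\zeta|+|v||v_s'|+|v||v_s|+\kappa|v||v_2|\big).
\end{equation}
The last term integrates to $O(\kappa^{1/2})$. Let $j_0(s)$ be the minimum of $j$ on
$[0,s]$. Applying the argument of Eq.~(\ref{R}) to $q_c$, we obtain
\begin{equation}
R(s)\le\rho(s)+O(\kappa^{1/4}),\qquad
\rho(s)=\int_0^s\sqrt{2/j_0}\;|h||v_2| =O(1).
\label{rho}
\end{equation}

To see that only $v_1$ transfers, put $\Theta=j/\bar w^2$. Then $|\Theta|=2I$ and
$\Theta'$ is bounded. Since $J-j=O(|U||v|)$, Eqs.~(\ref{U}) and (\ref{j}) give
\begin{equation}
1-j=|U|^2+\kappa\int_0^s|U|^2+O(\kappa)
=2\re\int_0^si\bar U\Theta\bar v+O(\kappa).
\label{bal}
\end{equation}
We insert $v=v_1+v_1'/\Lambda+m_v\bar U$ and use Eq.~(\ref{sizes}). After an
integration by parts the second term contributes $O(1/\Lambda)$. The third
contributes $O(m_v)$, by parts again, because $\Theta=i(w/\bar w)'+O(|v|)$. For the
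first we use
\begin{equation}
4I|U||v_1|\le\frac\kappa2\,\frac{I^2}{X}|U|^2+\frac8\kappa X|v_1|^2 .
\end{equation}
By Eq.~(\ref{avg}) and one more integration by parts,
$\kappa\int|U|^2(I^2/X-1)=O(\kappa)$. Equation~(\ref{bal}) thus bounds
$|U|^2+\frac\kappa2\int|U|^2$ by $\frac8\kappa\int X|v_1|^2+O(\kappa^{1/2})$. With
Eq.~(\ref{rho}), it follows that
\begin{equation}
1-j_0(s)\le\frac{16}{\kappa}\int_0^s(1+2\rho^2)|v_1|^2+O(\kappa^{1/4}).
\label{cum}
\end{equation}
We could replace $j$ by $j_0$ here because the integral increases with $s$.

It remains to add the two costs. The weight $1/(1+2\rho^2)$ is nonincreasing and at
most one. It is therefore a positive combination of indicator functions of intervals
$[0,s]$, with total weight at most one, and Eq.~(\ref{cum}) implies
\begin{equation}
\kappa\|v_1\|^2\ge n_0\int\frac{-dj_0}{1+2\rho^2}-O(\kappa^{9/4}).
\end{equation}
Next let $L(s)=\int_0^s\sqrt{j_0}\,d\rho=\sqrt2\int_0^s|h||v_2|$. As $j_0$ is
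nonincreasing, $\rho\sqrt{j_0}\le L$. Hence
\begin{equation}
\int\rho^2(-dj_0)\le2\int\rho j_0\,d\rho\le2\int L\,dL=L(s_\delta)^2\le4E\|v_2\|^2 .
\end{equation}
The measure $-dj_0$ has total mass $1-\delta$. Equation~(\ref{compromise}), with
$\sinh r=\rho$, now gives
\begin{equation}
\kappa\big(\|v_1\|^2+\|v_2\|^2\big)\ge
\int\left[\frac{n_0}{1+2\rho^2}+\frac{\kappa\rho^2}{4E}\right](-dj_0)-O(\kappa^{9/4})
\ge(1-\delta)n_0\Phi(x)-O(\kappa^{9/4}).
\label{final}
\end{equation}
We insert this in Eq.~(\ref{split}), let $\kappa\to0$ and then let $\delta\to0$. This
proves the lower bound in Eq.~(\ref{sharp}).

\section{Pump sequences that reach the bounds}
We describe the pumps in the backward time $s$, so the laboratory order of the stages
is reversed. The photon is always the matched one, and $\Gamma=0$. The pump is
computed in advance from the equations below and applied without feedback.

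To reach Eq.~(\ref{sharp}), let $R_0$ and $X_0=1+2R_0^2$ be the optimal values in
Eq.~(\ref{compromise}). The first stage, omitted when $x\le1$, is a stroboscopic
optical spring. Related ways of squeezing motion with pulses appear in
Refs.~\cite{Khosla,Brunelli}. We prescribe
\begin{equation}
v=A(s)e^{i\Delta s},\qquad \Delta=2E/R_0,\qquad\|A\|^2=R_0^2/4E .
\end{equation}
Here $A$ consists of any number $n_p$ of identical real bumps of a fixed smooth shape
and width $\tau=\sqrt\kappa$, starting at $s=0,\pi,2\pi,\dots$.

Suppose that $R\le R_0+1$, $|U|\le1$ and $1/2\le j\le2$ up to some time. The source
in Eq.~(\ref{U}) is then $O(|v|)$, and it acts for a fraction $O(\tau)$ of the time.
The Cauchy--Schwarz inequality, as in Eq.~(\ref{CS}), gives
$|U|^2+\kappa\int|U|^2=O(\tau)$. Thus $j=1+O(\tau)$ and $\int|\zeta|=O(\kappa)$, while
$\lambda=2\Delta A^2/|w|^2$ has a bounded integral. We remove the free motion by
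writing $q=(\tilde q\cos s-\sin s)/(\cos s+\tilde q\sin s)$, so that
\begin{equation}
\tilde q\,'=(-\lambda+\zeta)(\cos s+\tilde q\sin s)^2=-\lambda[1+O(\tau)]+O(|\zeta|).
\end{equation}
Hence $\tilde q=-i-\int\lambda+O(\tau)$. On the bumps $I=1+O(\tau)$ and
$|w|^2=1/2+O(\tau)$, so the total shear is
$\int\lambda=4\Delta\|A\|^2+O(\tau)=2R_0+O(\tau)$. The assumed bounds therefore
persist, and the stage ends with $X=X_0+O(\tau)$ and $v=0$. Its noise is
$\kappa R_0^2/4E$, and its dose is
\begin{equation}
\tfrac12\|h\|^2=\big(\Delta^2\|A\|^2+\|A'+\kappa A/2\|^2\big)[1+O(\tau)]=E\,[1+O(\tau)].
\end{equation}
A constant phase factor in $v$ changes only the phase of $U$. We choose it so that
$U$ is real at the end of this stage.

The second stage transfers the photon. We measure $s$ from its start and set
\begin{equation}
v=ik\sqrt j\,I\,w/\bar w,\qquad k=\kappa^{5/4},
\label{write}
\end{equation}
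with $k$ ramped linearly on and off over unit time. This is a multi-tone relative of
two-tone reservoir engineering~\cite{Kronwald}. With this choice $U$ stays real and
$J=j$. In terms of $Y=U/\sqrt j$ we have $P=-2kI^2Y$ and $\lambda=-8k^2I^4$, and the
equations close:
\begin{align}
Y'&=-\tfrac\kappa2Y+2kI^2(1+Y^2),\qquad(\ln j)'=-4kI^2Y,\\
q'&=-1-q^2+4k^2I^4(3+Y^2)-2\kappa kI^2Y .
\end{align}
We run this stage for the time $3\gamma^{-1}\ln(1/\kappa)$, where
$\gamma=16k^2X_0^2/\kappa$ is of order $\kappa^{3/2}$.

While $X\le2X_0$ and $|Y|\le1$, the first equation gives $Y=O(\kappa^{1/4})$. The
perturbation of $q'$ is then $O(\kappa^{5/2})$, which changes $X$ by only
$O(\kappa\ln\kappa^{-1})$ over the whole stage. These bounds therefore persist, and
Eq.~(\ref{avg}) reads $I^2=X_0+X_0G'+O(\sqrt\kappa)$. Integrating by parts in the
equation for $Y$ and then in that for $\ln j$, we find
\begin{equation}
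Y=\frac{4kX_0}{\kappa}[1+O(\sqrt\kappa)]+O(\kappa^{1/4})e^{-\kappa s/2},\qquad
\ln j=-\gamma s\,[1+O(\sqrt\kappa)]+O(\sqrt\kappa).
\end{equation}
By one more use of Eq.~(\ref{avg}), the noise of this stage is
\begin{equation}
\kappa\int k^2jI^2=\frac{\kappa k^2X_0}{\gamma}[1+o(1)]=\frac{n_0}{X_0}[1+o(1)].
\end{equation}
Since $|h|=O(k)$, its dose is $O(\kappa\ln\kappa^{-1})$, which is negligible compared
with $E$. At the end $v=0$ and $|c_-|^2+|c_+|^2=jX=O(\kappa^3)$. The two stages
together give $N=n_0\Phi(x)[1+o(1)]$ and $\ell=O(\kappa^3)$. The slight excess of dose
is removed by designing the first stage for $E[1-o(1)]$. Equation~(\ref{fid}) now
gives the upper bound in Eq.~(\ref{sharp}).

To prove Eq.~(\ref{upper}) we use a faster sequence. Let $\tau$ now be a free
parameter, with $\tau$ and $\kappa\tau$ below a small universal constant. We start
with a single spring pulse, $v=B(s/\tau)\exp(i\tau^{-3/2}s)$, where $B$ is a fixed
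smooth real bump on $[0,1]$ with $\int B^2=1/4$. As long as $|q|\le2\tau^{-1/2}$,
$|U|\le1$, $1/2\le|w|\le1$ and $1/2\le j\le2$, Eqs.~(\ref{U})--(\ref{j}) give
\begin{equation}
w=w(0)[1+O(\sqrt\tau)],\quad U=O(\tau),\quad j=1+O(\tau),\quad\zeta=O(1),\quad
q=-\!\int\!\lambda+O(1).
\end{equation}
The total shear is $\int\lambda=\tau^{-1/2}[1+O(\sqrt\tau)]$, so these conditions
persist. As $I=j/2|w|^2=1+O(\sqrt\tau)$, the pulse leaves
$e^{2r}=\tau^{-1}[1+O(\sqrt\tau)]$. It costs $\int|v|^2=O(\tau)$ and a dose
$O(\tau^{-2})$.

We then wait, with the pump off, for a minimum $s_0$ of $|w|$. These minima recur with
period $\pi$ while $u$ decays. Equation~(\ref{adj}) is linear, so by choosing a late
minimum we make the effect of the remaining $u$ arbitrarily small. We may therefore
set $u=v=0$. Let $\sigma=(s-s_0)/\tau$ and $w=\sqrt\tau\,W$. Up to an irrelevant common
phase of all coefficients, the free motion is
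\begin{equation}
W=W_1+iW_2,\qquad W_1=\tfrac12(1+\sigma)+O(\sqrt\tau),\qquad
W_2=\tfrac12(1-\sigma)+O(\sqrt\tau),
\end{equation}
with $W_1,W_2$ real and the same error in the derivatives. Put $Q_1=u+v$,
$Q_2=i(u-v)$ and $h=\tau^{-3/2}(H_1+iH_2)$, with $H_1,H_2$ real. With a dot now
denoting $d/d\sigma$, Eq.~(\ref{adj}) becomes
\begin{equation}
\dot Q_{1,2}=-\tfrac12\kappa\tau Q_{1,2}+2H_{1,2}W,\qquad
\ddot W+\tau^2W=H_1Q_2-H_2Q_1 .
\end{equation}
We apply three pulses of alternating quadrature, adapting the swap constructions of
Refs.~\cite{Machnes,Bennett} so that the mechanical coefficients vanish exactly in the
presence of decay.

On $[-3,-2]$ we use $H_1$ alone. There is no force, since $Q_2=0$. As $W_1$ and $W_2$
are linearly independent, a bounded $H_1$ leaves $Q_1=ye^{-\kappa\tau\sigma/2}$ for
any chosen real $y$ of order one.

On $[-2,0]$ we use $H_2$ alone. The force is real, so $W_2$ moves freely. We prescribe
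$W_1$, bringing it to rest at the origin at $\sigma=0$, and set
$H_2=-(\ddot W_1+\tau^2W_1)/Q_1$. Afterwards
\begin{equation}
e^{\kappa\tau\sigma/2}Q_2=-\frac2y\int_{-2}^0e^{\kappa\tau\sigma'}
(\ddot W_1+\tau^2W_1)(W_1+iW_2)\,d\sigma'.
\label{Q2}
\end{equation}
For $W_1$ we take the cubic that matches the boundary values and slopes, plus
$\vartheta\sigma^2(\sigma+2)^2$. In the limit $\tau,\kappa\tau\to0$ the cubic is
$-\sigma^2/8$, and the real part of the integral is $\frac14-\int\dot W_1^2$. This
equals $1/12$ at $\vartheta=0$ and is negative at some fixed large $\vartheta$. The
signs persist for small $\tau$ and $\kappa\tau$, so a bounded $\vartheta$ makes the
real part vanish exactly. In the same limit the imaginary part is
$[\dot W_1W_2-W_1\dot W_2]_{-2}^0=-1/2$. Equation~(\ref{Q2}) therefore equals $id/y$,
where $d$ is close to one and independent of $y$. We choose $y=\sqrt d$.

On $[0,2]$ we use $H_1$ alone again. The force is now imaginary, so $W_1$ remains
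zero. The limiting initial data of $W_2$ are the negatives of those that $W_1$ had.
The same construction thus brings $W_2$ to rest at the origin with
$\int e^{\kappa\tau\sigma}W_2(\ddot W_2+\tau^2W_2)=0$, which leaves
$e^{\kappa\tau\sigma/2}Q_1$ unchanged.

At the end $w=z=0$ and $v=(Q_1+iQ_2)/2=0$. All scaled quantities are bounded, so the
three pulses again cost $\int|v|^2=O(\tau)$ and a dose $O(\tau^{-2})$. Hence $\ell$ is
arbitrarily small and $N=O(\kappa\tau)$. Choosing $\tau$ to be a constant times
$E^{-1/2}$ and using Eq.~(\ref{fid}) proves Eq.~(\ref{upper}).

\section{Discussion and Conclusion}
Our calculation also settles the corresponding cooling problem. Without a photon, $N$
is the final phonon number. For $n_i>0$, Eq.~(\ref{Nl}) gives $\ell\le(1+1/n_i)N$ for
the matched mode, and the argument leading to Eq.~(\ref{final}) applies. The lowest
occupation reachable with any coherent pump is therefore $n_0\Phi(x)[1+o(1)]$ in the
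resolved-sideband limit. At any fixed $\kappa/\omega_m$ it falls as $E^{-1/2}$.

The resolved-sideband sequence does not need strong coupling. Its spring stage has
$|g|^2=O(E/n_p\tau)$, which can be made as small as desired by using more pulses, and
its transfer stage has $|g|\ll\kappa$. The price is time. By Eq.~(\ref{Nl}), thermal
noise adds $O[\Gamma(n_p+\kappa^{-3/2})]$ to the error, in units with $\omega_m=1$.
This must be small compared with $n_0$. The fast sequence, in contrast, needs
$|g|\gg\omega_m$ and pulses shorter than the cavity lifetime.

For the ratio $\omega_m/\kappa=4.4$ considered in Ref.~\cite{Akram}, the leading-order
formulas give $2n_0\simeq6.5\times10^{-3}$ and $E_c\simeq39\kappa$. The coupling
$g=1.5\kappa$ used there accumulates this dose in about $17$ cavity lifetimes. At
$E=16E_c$ the error is reduced by the factor $7/16$. These numbers indicate scales
only, since we have not evaluated the corrections to Eq.~(\ref{sharp}) at finite
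$\kappa/\omega_m$.

We have assumed linearized dynamics, a cavity without internal loss, and a photon
shaped to match the pump, including its weak sidebands. Recent optical transfer
experiments are still limited by internal loss and absorption
heating~\cite{Korsch}. The dose counts pump photons inside the cavity, and detuned or
short pulses need more input power per such photon. We have not optimized the
constants in Eqs.~(\ref{lower}) and (\ref{upper}). For $\kappa\ll\omega_m$ these two
bounds differ by a factor of order $\sqrt{\omega_m/\kappa}$ at large dose, and
Eq.~(\ref{sharp}) shows that the lower one has the correct order at fixed $x$.

We have shown that the photon-phonon exchange proposed in Ref.~\cite{Akram} can be made
arbitrarily faithful by shaping the pump and the photon, for any cavity linewidth, and
we have determined what this costs. In the resolved-sideband limit, the back-action
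limit is the true optimum up to the dose $2\omega_m^2/\kappa$. Beyond that dose the
optimal error follows Eq.~(\ref{sharp}).

\end{document}
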